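\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Laurent coefficients and poles for $\SL_2$-invariants]
{The Laurent coefficients and the poles of the Hilbert series of $\SL_2$-invariants}
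\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the Hilbert series of the algebra of polynomial invariants of a finite dimensional
representation $V$ of $\SL_2$. We express every coefficient of its Laurent expansion at $t=1$ in terms of
Schur polynomials in the weights of $V$; such formulas were known for the first four coefficients.
We also expand the series at every other root of unity, and we find the exact order of each pole when the
irreducible summands of $V$ have degrees of the same parity. For irreducible $V$, this proves
Dixmier's 1985 conjecture on the denominator of the Hilbert series in lowest terms.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}
\label{sec:Intro}

Let $V=\bigoplus_{j=1}^r V_{d_j}$ be a nonzero representation of $\SL_2=\SL_2(\C)$, where $V_d$ is the space
of binary forms of degree $d$, and let $D=\dim V$. The subject of this paper is the \emph{Hilbert series}
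\[
    \Hilb_V(t)=\sum_{n=0}^\infty \dim\big(\C[V]^{\SL_2}_n\big)\,t^n ,
\]
a rational function whose poles are roots of unity. A trivial summand of $V$ only contributes a factor
$1/(1-t)$, so we assume throughout that each $d_j\geq 1$. The series equals $1$ for $V_1$, and it equals
$1/(1-t^2)$ for $2V_1$ and $V_2$. In every other case the pole at $t=1$ has order $D-3$, and we write
\begin{equation}
\label{eq:DefGammas}
    \Hilb_V(t)=\sum_{m=0}^\infty \frac{\gamma_m}{(1-t)^{D-3-m}}.
\end{equation}

Hilbert \cite{Hilbert} found $\gamma_0$ for $V=V_d$ with $d\ge5$. De Carvalho Cayres Pinto, Herbig, Herden, and Seaton
\cite[Theorem 1.1]{CHHS} treated reducible $V$ and expressed $\gamma_0,\ldots,\gamma_3$ in terms of Schur polynomials
in the weights. Their formulas exclude a list of representations, which grows from five for $\gamma_0$ to
sixteen for $\gamma_2$. The same method yields three coefficients for modules of covariants \cite{HHSSU2} and
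four for circle invariants \cite{CowieEtAl}; see \cite{BarringerEtAl} for further groups of rank one.
The Gorenstein property determines the coefficients of odd index from those of even index \cite{HHSGorenstein}.
For any one representation the whole series can be computed, see \cite{Springer} and \cite[Section 6]{CHHS},
but we know of no general formula for $\gamma_m$ with $m\geq 4$.

At the other roots of unity, even the order of the pole has been in question. Dixmier \cite{Dixmier} gave
a denominator for $\Hilb_{V_d}(t)$ and conjectured that it is the denominator in lowest terms. He checked this
for $d\leq16$. \DJ okovi\'c \cite{Djokovic} extended the check to $d\leq30$, with an algorithm that was later
justified by Blokhuis, Brouwer, and Sz\H{o}nyi \cite{BBS}. Derksen \cite{Derksen} proved that Dixmier's
polynomial is the \emph{universal denominator} of the invariant ring, and pointed out that the conjecture could
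still fail through accidental cancellation; see also \cite[Section 4]{BDP}. To our knowledge, the conjecture has remained open.

Our main result, Theorem~\ref{thrm:Main}, gives $\gamma_m$ for every $m$ and every $V$ to which
Equation~\eqref{eq:DefGammas} applies. It is derived from Theorem~\ref{thrm:Local}, which gives the complete
expansion at every root of unity, for covariants as well as invariants, with no excluded representation.
Theorem~\ref{thrm:Poles} then determines orders of poles, and Theorem~\ref{thrm:Dixmier} is Dixmier's conjecture.

As in \cite{CHHS}, the starting point is the Molien--Weyl integral. Instead of taking its residues one at a time,
we collect the poles that approach the same point of the unit circle and rescale them together. Localization at roots
of unity is a classical device, going back to Sylvester's waves \cite{Sylvester}; see \cite{SzenesVergne} for
higher rank. The cofactor expansion that produces Schur polynomials is taken from \cite[Lemma 5.2]{CHHS}.
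What excludes cancellation is a positivity argument. The order of the pole is the same at all primitive $k$th roots of
unity, and at the particular root $e^{2\pi\ii/k}$ all of the leading contributions turn out to lie on one ray in $\C$.

To state the results, let $\bs a$ be the list of positive weights of $V$, with multiplicity, and let $C$ be its length.
Set $\sigma_V=2$ if all $d_j$ are even and $\sigma_V=1$ otherwise. For $\zeta=e^{\ii\theta}$, let $\bs a_\zeta$
be the sublist of those $a$ with $\zeta^a=1$, let $C_\zeta$ be its length, and let $Z$ be the finite set of $\zeta$ with
$C_\zeta\geq1$. Let $\tau_\zeta(j,l)$ be the coefficient of $y^{2j}x^{2l}$ in the Taylor series at the origin of
\begin{equation}
\label{eq:DefT}
    T_\zeta(y,x)=\sin^2(\theta+x)\prod_{a\in\bs a_\zeta}\Big(1+\frac{a^2x^2}{y^2}\Big)
        \prod_{a\in\bs a}\frac{\cosh y-1}{\cosh y-\cos\big(a(\theta+x)\big)}.
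\end{equation}
Lemma~\ref{lem:T} writes out this series in terms of Bernoulli numbers and cotangents. For a list $\bs b$ of $n\geq1$
positive numbers and $l\geq0$, define the quotient of (Laurent) Schur polynomials
\begin{equation}
\label{eq:DefQ}
    Q_l(\bs b)=(-1)^l\,\frac{s_{(n-2-2l,\,n-2,\,n-3,\ldots,1,0)}(\bs b)}{s_{(n-1,\,n-2,\ldots,1,0)}(\bs b)}.
\end{equation}
Finally, $\stir{N}{n}$ denotes the unsigned Stirling number of the first kind.

\begin{theorem}
\label{thrm:Main}
Assume that $V$ is not isomorphic to $V_1$, $2V_1$, or $V_2$. Then for every $m\geq0$,
\begin{equation}
\label{eq:GammaAll}
    \gamma_m=\sum_{p=1}^{\lfloor m/2\rfloor+1}\frac{(2p+1)!}{(m+3)!}\stir{m+3}{2p+1}\beta_p,
    \qquad
    \beta_p=\sum_{\zeta\in Z}\sum_{l=0}^p\tau_\zeta(p-l,l)\,Q_l(\bs a_\zeta).
\end{equation}
Let $\gamma_m^{\pm}$ be the result of keeping only the terms with $\zeta=\pm1$. Let $\kappa$ be the larger of the
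number of positive weights divisible by $3$ and the number divisible by $4$. If $\kappa=0$, then
$\gamma_m=\gamma_m^\pm$ for all $m$. If $\kappa>0$ and $m_0=2(C-\kappa-1)$, then $\gamma_m=\gamma_m^\pm$ for $m<m_0$,
whereas $\gamma_{m_0}>\gamma_{m_0}^\pm$.
\end{theorem}

The formulas of \cite{CHHS} are those for $\gamma_0^\pm,\ldots,\gamma_3^\pm$, and the last statement identifies
precisely how far formulas of that kind remain valid. For $V_d$, the threshold $m_0$ is about $d/2$ if $d$ is even and
about $2d/3$ if $d$ is odd.

Call a list of numbers \emph{balanced} if it has both a positive and a negative entry. For $k\geq3$ and $u$ prime to $k$,
consider the list of those weights $w$ of $V$, with multiplicity, for which $w/\sigma_V\equiv u\pmod k$. Let $\nu_k+1$ be
the greatest length of a balanced list of this form, and set $\nu_k=0$ if none is balanced. A pole of order $0$ means no pole.

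\begin{theorem}
\label{thrm:Poles}
Let $\omega$ be a primitive $k$th root of unity.
\begin{enumerate}[(i)]
\item If $k=2$, then the pole of $\Hilb_V(t)$ at $\omega$ has order $\max\{D_1-3,\,D_2-1,\,0\}$, where $D_1$ is the
number of odd weights and $D_2$ is the number of weights congruent to $2$ modulo $4$.
\item Let $k\geq3$. Assume that all $d_j$ have the same parity, or that $k$ is odd and some odd $d_j$ is at least $k-2$.
Then the pole of $\Hilb_V(t)$ at $\omega$ has order $\nu_k$.
\end{enumerate}
\end{theorem}

Thus the denominator in lowest terms is known whenever the $d_j$ have the same parity. The hypothesis in (ii) cannot simply be
dropped, and we do not obtain a closed formula for the remaining orders when the parities are mixed; see
Remark~\ref{rem:Mixed}. The irreducible case is Conjecture 1 of \cite{Dixmier}, which we state as in
\cite[Section 6]{Djokovic}.

\begin{theorem}
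\label{thrm:Dixmier}
For $d\geq3$, the denominator of $\Hilb_{V_d}(t)$ in lowest terms is
\[
    \Pi_d(t)=
    \begin{cases}
        \prod_{j=2}^{d-1}(1-t^{2j}), & d \text{ odd},\\[3pt]
        (1+t)\prod_{j=2}^{d-1}(1-t^j), & d\equiv2\pmod4,\\[3pt]
        (1+t)(1+t^{(d-2)/2})^{-1}\prod_{j=2}^{d-1}(1-t^j), & d\equiv0\pmod4.
    \end{cases}
\]
\end{theorem}

Section~\ref{sec:Back} fixes notation, and Section~\ref{sec:Local} expands the Hilbert series at an arbitrary root of unity.
In Section~\ref{sec:Laurent} we specialize to $t=1$, prove Theorem~\ref{thrm:Main}, and write out the first six coefficients.
Theorems~\ref{thrm:Poles} and \ref{thrm:Dixmier} are proved in Section~\ref{sec:Poles}. Appendix~\ref{ap:Exceptions}
evaluates Equation~\eqref{eq:GammaAll} on irreducible representations that were exceptions in \cite{CHHS}.


\section{Background and Definitions}
\label{sec:Back}

The weights of $V_d$ are $d,d-2,\ldots,-d$. Let $\bs w$ be the list of all $D$ weights of $V$; it consists of $\bs a$,
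$-\bs a$, and $D-2C$ zeros. The greatest common divisor of the weights is $\sigma_V$, and the least positive weight is $1$ or $2$.
The multiplicity $\mu(w)$ of $w$ in $\bs w$ satisfies
\begin{equation}
\label{eq:Unimodal}
    \mu(w)\leq\mu(w')\qquad\text{if } |w|\geq|w'| \text{ and } w\equiv w'\pmod 2.
\end{equation}
We write $P_j=\sum_{a\in\bs a}a^j$ for the power sums of the \emph{positive} weights.

For a Laurent polynomial $f$ and $|t|<1$, let
\begin{equation}
\label{eq:DefHf}
    H_f(t)=\frac1{2\pi\ii}\int_{\Sp^1}\frac{f(z)}{\prod_{w\in\bs w}(1-tz^w)}\,\frac{dz}{z}.
\end{equation}
The graded character of $\C[V]$ is $\prod_w(1-tz^w)^{-1}$. The multiplicity of $V_L$ in a representation is the multiplicity
of the weight $-L$ minus that of the weight $-L-2$. Hence for $f(z)=z^L(1-z^2)$, the function $H_f$ is the Hilbert series of
the module of covariants $(\C[V]\otimes V_L)^{\SL_2}$. This is the Molien--Weyl formula \cite[Section 4.6]{DerksenKemper}.
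For $L=0$, averaging over $z\mapsto z^{-1}$ gives
\begin{equation}
\label{eq:Sym}
    \Hilb_V(t)=H_{f_0}(t),\qquad f_0(z)=1-\tfrac12(z^2+z^{-2}),\qquad f_0(e^{\ii\theta})=2\sin^2\theta .
\end{equation}

We say that $f$ is \emph{regular} if $z^{P_1}f(z)$ vanishes at $z=0$. In this case, for $t\neq0$, the integrand in
Equation~\eqref{eq:DefHf} has no pole at $z=0$. The function $z^L(1-z^2)$ is regular for all $V$ and $L\geq0$. The function $f_0$
is regular exactly when $P_1\geq3$, that is, unless $V$ is $V_1$, $2V_1$, or $V_2$. Note that $P_1\geq 3$ implies $C\geq2$.

For $\rho\in\Z^n$, let $A_\rho(\bs b)=\det(b_p^{\rho_q})_{p,q}$, and let $\delta=(n-1,\ldots,1,0)$. The Schur polynomial is
$s_\rho=A_{\rho+\delta}/A_\delta$. As in \cite{CHHS}, we use this definition for every $\rho\in\Z^n$, so that $s_\rho$ is a symmetric
Laurent polynomial. In particular, $s_\delta(\bs b)=\prod_{p<q}(b_p+b_q)$, which is positive for positive $\bs b$.
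The Stirling numbers enter through
\begin{equation}
\label{eq:Stirling}
    (-\log t)^n=\sum_{N\geq n}\frac{n!}{N!}\stir{N}{n}(1-t)^N .
\end{equation}


\section{The Hilbert Series near a Root of Unity}
\label{sec:Local}

\subsection{The Local Integrals}

Let $\bs v$ be a list of $N$ real numbers, at least one of them negative. For $l\geq0$, define
\begin{equation}
\label{eq:DefJ}
    J_l(\bs v)=\frac1{2\pi}\int_\Gamma\frac{x^l\,dx}{\prod_{v\in\bs v}(1-\ii vx)},
\end{equation}
where $\Gamma$ is a positively oriented circle in the upper half plane that encloses the points $\ii/|v|$ with $v<0$.
These are the only poles in that half plane. If $\bs v$ has at least $l+2$ nonzero entries, then the integrand is $O(|x|^{-2})$
at infinity, and $\Gamma$ may be replaced by $\R$.

\begin{lemma}
\label{lem:J}
Let $-a_1,\ldots,-a_p$ be the negative entries of $\bs v$, and let $b_1,\ldots,b_q$ be the other entries.
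\begin{enumerate}[(i)]
\item $J_l(\bs v)$ is $\ii^l$ times the divided difference of $X^{N-2-l}/\prod_j(X+b_j)$ at the nodes $a_1,\ldots,a_p$.
If these are distinct, then
\begin{equation}
\label{eq:JSum}
    J_l(\bs v)=\ii^l\sum_{h=1}^p\frac{a_h^{N-2-l}}{\prod_{j\neq h}(a_h-a_j)\prod_j(a_h+b_j)}.
\end{equation}
\item If $q=0$ and $l\leq N-2$, then $J_l(\bs v)=0$.
\item If $\bs v$ is balanced, then $J_0(\bs v)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For distinct $a_h$, Equation~\eqref{eq:JSum} is the residue theorem. Both $J_l$ and the divided difference are continuous in the
$a_h$, which proves (i). In (ii), $\Gamma$ encloses every pole of a rational function that is $O(|x|^{-2})$ at infinity.

For (iii), observe that $1/(1-\ii vx)$ is the characteristic function of $vE$, where $E$ is a standard exponential random variable.
Take independent copies of $E$, and let $\phi_-$ and $\phi_+$ be the densities of $\sum_ha_hE_h$ and $\sum_jb_jE_j'$.
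Both are bounded, and both are positive on $(0,\infty)$. Replacing $\Gamma$ by $\R$ and applying Plancherel's theorem, we get
$J_0(\bs v)=\int_0^\infty\phi_+(\xi)\phi_-(\xi)\,d\xi>0$.
\end{proof}

\subsection{The Expansion}

For roots of unity $\omega$ and $\zeta$, let $\bs w_{\omega,\zeta}$ be the sublist of those $w\in\bs w$ with $\omega\zeta^w=1$, and
let $N_{\omega,\zeta}$ be its length. Let $Z_\omega$ be the finite set of $\zeta$ such that $\zeta^a=\omega$ for some $a\in\bs a$,
equivalently such that $\bs w_{\omega,\zeta}$ has a negative entry. The function
\[
    F_{\omega,\zeta}(y,x)=f(\zeta e^{\ii x})\,
    \frac{\prod_{w\in\bs w_{\omega,\zeta}}(y-\ii wx)}{\prod_{w\in\bs w}(1-\omega\zeta^we^{-y+\ii wx})}
    =\sum_{j,l\geq0}c_{\omega,\zeta}(j,l)\,y^jx^l
\]
is holomorphic at the origin, because $X/(1-e^{-X})$ is holomorphic at $X=0$. Its constant term is
\begin{equation}
\label{eq:c00}
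    c_{\omega,\zeta}(0,0)=\frac{f(\zeta)}{\prod_{w\in\bs w,\ \omega\zeta^w\neq1}(1-\omega\zeta^w)}.
\end{equation}

\begin{theorem}
\label{thrm:Local}
Let $f$ be regular and let $\omega$ be a root of unity. For small $y>0$, we have the convergent expansion
\begin{equation}
\label{eq:Local}
    H_f(\omega e^{-y})=\sum_{\zeta\in Z_\omega}\ \sum_{j,l\geq0}
        c_{\omega,\zeta}(j,l)\,J_l(\bs w_{\omega,\zeta})\,y^{j+l+1-N_{\omega,\zeta}}.
\end{equation}
\end{theorem}
\begin{proof}
Let $t=\omega e^{-y}$. As $f$ is regular, every pole in the unit disk of the integrand in Equation~\eqref{eq:DefHf} satisfies
$z^a=t$ for some $a\in\bs a$. It is therefore of the form $\zeta e^{-y/a}$ with $\zeta^a=\omega$.

Fix a circle $\Gamma$ in the upper half plane that encloses $\ii/a$ for all $a\in\bs a$. For small $y>0$, the map
$x\mapsto z=\zeta e^{\ii yx}$ sends the closed disk bounded by $\Gamma$ injectively into the open unit disk. The images shrink to
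$\zeta$ as $y\to0$, so they are disjoint for distinct $\zeta\in Z_\omega$. The point $\ii/a$ goes to $\zeta e^{-y/a}$, so the images
together contain all of the poles in their interiors. Since $dz/z=\ii y\,dx$, Cauchy's theorem gives
\[
    H_f(t)=\sum_{\zeta\in Z_\omega}\frac{y^{1-N_{\omega,\zeta}}}{2\pi}
        \int_\Gamma\frac{F_{\omega,\zeta}(y,yx)\,dx}{\prod_{w\in\bs w_{\omega,\zeta}}(1-\ii wx)}.
\]
For small $|y|$, the series $F_{\omega,\zeta}(y,yx)=\sum c_{\omega,\zeta}(j,l)y^{j+l}x^l$ converges absolutely and uniformly on
$\Gamma$. Integrating term by term completes the proof.
\end{proof}

\begin{remark}
With $f(z)=z^L(1-z^2)$, Theorem~\ref{thrm:Local} applies to the invariants and covariants of every $V$. Each coefficient in
Equation~\eqref{eq:Local} is a finite sum. To pass to powers of $1-t/\omega$, multiply by $(1-t/\omega)^D=(1-e^{-y})^D$, which
leaves a power series in $y=-\log(t/\omega)$, and apply Equation~\eqref{eq:Stirling}.
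\end{remark}


\section{The Coefficients of the Laurent Expansion at $t=1$}
\label{sec:Laurent}

Throughout this section, $V$ is not isomorphic to $V_1$, $2V_1$, or $V_2$, and $f=f_0$.

\subsection{Schur Polynomials and Taylor Series}

\begin{lemma}
\label{lem:Q}
Let $\bs b$ be a list of $n\geq1$ positive numbers, and let $\bs v$ consist of $\bs b$, $-\bs b$, and any number of zeros.
Then $2J_{2l}(\bs v)=Q_l(\bs b)$ for all $l\geq0$. If $l\leq n-1$, then
\[
    Q_l(\bs b)=\frac1\pi\int_{\R}\frac{x^{2l}\,dx}{\prod_{b\in\bs b}(1+b^2x^2)}>0.
\]
\end{lemma}
\begin{proof}
The zeros do not affect Equation~\eqref{eq:DefJ}. By continuity, we may assume that the entries of $\bs b$ are distinct.
Equation~\eqref{eq:JSum} then yields
\[
    2J_{2l}(\bs v)=(-1)^l\sum_{h=1}^n\frac{b_h^{2n-3-2l}}{\prod_{j\neq h}(b_h^2-b_j^2)}
    =(-1)^l\,\frac{A_{(2n-3-2l,\,2n-4,\,2n-6,\ldots,0)}(\bs b)}{A_{2\delta}(\bs b)},
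\]
where the second equality is the expansion of the numerator along its first column. Dividing both alternants by $A_\delta(\bs b)$
gives Equation~\eqref{eq:DefQ}. For $l\leq n-1$, replace $\Gamma$ by $\R$.
\end{proof}

For $1\leq l\leq n-2$, moving the first column past the next $l$ columns removes the sign. We get $Q_l=s_\rho/s_\delta$, where the
partition $\rho$ is $(n-3,n-4,\ldots,1,0)$ with the part $n-l-2$ written three times. For $l=1,2$, these are the partitions $\rho$ and
$\rho'$ of \cite[Theorem 1.1]{CHHS}.

Next we expand $T_\zeta$. Let $B_n$ denote the Bernoulli numbers and $\cot^{(n)}$ the $n$th derivative of the cotangent.

\begin{lemma}
\label{lem:T}
For $\zeta=e^{\ii\theta}$, the function $T_\zeta$ is holomorphic at the origin and even in $y$. It is given by
\begin{equation}
\label{eq:TExp}
    T_\zeta(y,x)=\sin^2(\theta+x)\prod_{a\in\bs a_\zeta}e^{U(y,ax)}
        \prod_{a\in\bs a\smallsetminus\bs a_\zeta}\frac{\sinh^2(y/2)}{\sin^2(a\theta/2)}\,e^{W_{a\theta/2}(y,ax)},
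\end{equation}
where
\begin{align*}
    U(y,x)&=\sum_{p\geq1,\ q\geq0}\frac{(-1)^{p-1}B_{2p+2q}}{(p+q)\,(2p)!\,(2q)!}\,x^{2p}y^{2q},\\
    W_\alpha(y,x)&=\sum_{\substack{p,q\geq0\\ p+q>0}}\frac{(-1)^{q+1}\cot^{(p+2q-1)}(\alpha)}{2^{p+2q-1}\,p!\,(2q)!}\,x^py^{2q}.
\end{align*}
\end{lemma}
\begin{proof}
We use the identities
\[
    \cosh y-\cos\phi=2\sinh\frac{y+\ii\phi}2\,\sinh\frac{y-\ii\phi}2=2\sin\frac{\phi+\ii y}2\,\sin\frac{\phi-\ii y}2 .
\]
By the first, the two factors of Equation~\eqref{eq:DefT} that belong to $a\in\bs a_\zeta$ have product
$\exp\big(2\lambda(y)-\lambda(y+\ii ax)-\lambda(y-\ii ax)\big)$, where
\[
    \lambda(X)=\log\frac{\sinh(X/2)}{X/2}=\sum_{n\geq1}\frac{B_{2n}}{2n\,(2n)!}X^{2n}.
\]
The binomial theorem shows that the exponent is $U(y,ax)$. For the other $a$, use the second identity together with
\[
    \log\frac{\sin(\alpha+X/2)}{\sin\alpha}=\sum_{n\geq1}\frac{\cot^{(n-1)}(\alpha)}{2^n\,n!}X^n,
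\]
taking $\alpha=a\theta/2$ and $X=ax\pm\ii y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thrm:Main}}

Take $\omega=1$ and $t=e^{-y}$ in Theorem~\ref{thrm:Local}. Then $Z_1=Z$, and $\bs w_{1,\zeta}$ consists of $\bs a_\zeta$,
$-\bs a_\zeta$, and $D-2C$ zeros. Because
\[
    \frac{(1-t)^2}{(1-te^{\ii\phi})(1-te^{-\ii\phi})}=\frac{\cosh y-1}{\cosh y-\cos\phi},
\]
we have $(1-t)^DF_{1,\zeta}(y,x)=2y^{N_{1,\zeta}}T_\zeta(y,x)$. Multiplying Equation~\eqref{eq:Local} by $(1-t)^D$ therefore gives
\[
    (1-t)^D\Hilb_V(t)=2\sum_{\zeta\in Z}\sum_{j,l\geq0}\big([y^jx^l]\,T_\zeta\big)\,J_l(\bs w_{1,\zeta})\,y^{j+l+1}.
\]
The terms with odd $j$ vanish. The terms with odd $l$ cancel in the sum over $\zeta$, since $T_{\bar\zeta}(y,x)=T_\zeta(y,-x)$ and
$\bs w_{1,\bar\zeta}=\bs w_{1,\zeta}$. By Lemma~\ref{lem:Q}, what remains is
\begin{equation}
\label{eq:Beta}
    (1-t)^D\Hilb_V(t)=\sum_{p\geq0}\beta_p\,(-\log t)^{2p+1},
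\end{equation}
with $\beta_p$ as in Equation~\eqref{eq:GammaAll}.

Equation~\eqref{eq:TExp} shows where each $\zeta\in Z$ begins to contribute.
\begin{enumerate}[(a)]
\item For $\zeta=1$, the term of lowest degree in $T_\zeta$ is $x^2$. Hence $\zeta$ first contributes to $\beta_1$, and it contributes
$Q_1(\bs a)$, which is positive as $C\geq2$.
\item For $\zeta=-1$, the term of lowest degree is $x^2(y/2)^{2(C-C_\zeta)}$. If $\sigma_V=2$, then $\zeta=-1$ contributes exactly as
$\zeta=1$ does. Otherwise, it contributes nothing before $\beta_{C-C_\zeta+1}$, and $C-C_\zeta\geq1$ is the number of odd positive weights.
\item For $\zeta\neq\pm1$, we have $C_\zeta<C$, because $1$ or $2$ is a weight. The first contribution is to $\beta_{C-C_\zeta}$, and it equals
\begin{equation}
\label{eq:First}
    \frac{\sin^2\theta\;Q_0(\bs a_\zeta)}{\prod_{a\in\bs a\smallsetminus\bs a_\zeta}4\sin^2(a\theta/2)}>0 .
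\end{equation}
\end{enumerate}
It follows that $\beta_0=0$ and $\beta_1>0$, which confirms that the pole has order $D-3$. Now $\gamma_m$ is the coefficient of
$(1-t)^{m+3}$ in Equation~\eqref{eq:Beta}, so Equation~\eqref{eq:Stirling} yields Equation~\eqref{eq:GammaAll}.

If $\zeta$ has order $M\geq3$, then $C_\zeta=\sum_{j\geq1}\mu(jM)$. By Equation~\eqref{eq:Unimodal}, this is at most $\sum_{j\geq 1}\mu(3j)$ for
odd $M$ and at most $\sum_{j\geq 1}\mu(4j)$ for even $M$. Hence $\kappa$ is the maximum of $C_\zeta$ over $\zeta\neq\pm1$. If $\kappa=0$, then
$Z\subseteq\{\pm1\}$. If $\kappa>0$, then by (c) the total contribution of the $\zeta\neq\pm1$ to $\beta_p$ is zero for $p<C-\kappa$ and
positive for $p=C-\kappa$. Finally, $\beta_p$ first occurs in $\gamma_{2p-2}$, and it does so with coefficient $1$. \qed

\subsection{The First Six Coefficients}

For every $V$ under consideration, Equation~\eqref{eq:GammaAll} begins
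\begin{align*}
    \gamma_0&=\beta_1, & \gamma_1&=\tfrac32\beta_1,\\
    \gamma_2&=\tfrac74\beta_1+\beta_2, & \gamma_3&=\tfrac{15}8\beta_1+\tfrac52\beta_2,\\
    \gamma_4&=\tfrac{29}{15}\beta_1+\tfrac{25}6\beta_2+\beta_3, &
    \gamma_5&=\tfrac{469}{240}\beta_1+\tfrac{35}6\beta_2+\tfrac72\beta_3 .
\end{align*}

\begin{corollary}
\label{cor:Six}
Assume that $\kappa=0$ or $\kappa\leq C-4$, and that the number of odd positive weights is neither $1$ nor $2$. (This holds, for instance,
for $V_d$ with $d\geq13$.) Then, with $Q_l=Q_l(\bs a)$,
\begin{gather*}
    \beta_1=\sigma_VQ_1,\qquad \beta_2=\sigma_V\,\frac{P_2-4}{12}\,Q_2,\\
    \beta_3=\sigma_V\Big(\frac{5P_2^2-40P_2+P_4+64}{1440}\,Q_3-\frac{P_2}{240}\,Q_2\Big).
\end{gather*}
\end{corollary}
\begin{proof}
By (a)--(c), the numbers $\beta_1,\beta_2,\beta_3$ are $\sigma_V$ times the contributions of $\zeta=1$. Up to terms of degree at least $8$,
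Lemma~\ref{lem:T} gives
\[
    T_1=\Big(x^2-\frac{x^4}3+\frac{2x^6}{45}\Big)\exp\Big(\frac{P_2x^2}{12}+\frac{P_4x^4}{1440}-\frac{P_2x^2y^2}{240}\Big),
\]
and we read off the coefficients.
\end{proof}

\begin{remark}
The displayed $\beta_1$ and $\beta_2$ reproduce the formulas of \cite[Theorem 1.1]{CHHS}. The power sum in the formula for $\gamma_2$ there
must be taken over all $D$ weights, as it is in the proof, and is thus our $2P_2$. The additional term that appears there when
there is exactly one odd positive weight is the contribution $Q_1(\bs a_{-1})/4$ from (b). The representations with $m_0=0$ are $V_3$ and $V_4$.
Those with $m_0=2$ are $V_5$, $V_6$, $V_8$, $V_1\oplus V_3$, $V_2\oplus V_3$, $2V_3$, $V_1\oplus V_4$, $V_2\oplus V_4$, and $2V_4$.
These account for the exceptions in \cite{CHHS} with $C\geq2$, other than $2V_1$, $V_1\oplus V_2$, and $2V_2$. The last two need no separate treatment here.
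\end{remark}


\section{The Orders of the Poles}
\label{sec:Poles}

Theorem~\ref{thrm:Poles} holds by inspection for $V_1$, $2V_1$, and $V_2$. We exclude these again and take $f=f_0$.
Since $\Hilb_V(t)\in\Q(t)$, the order of its pole at a primitive $k$th root of unity depends only on $k$. We may therefore fix
\[
    \omega=e^{2\pi\ii/k}.
\]
This choice is essential in Proposition~\ref{prop:NoCancel}.

\subsection{The Pole at $t=-1$}

\begin{proof}[Proof of Theorem~\ref{thrm:Poles}(i)]
For $\zeta\in Z_{-1}$, the list $\bs w_{-1,\zeta}$ is symmetric under $w\mapsto-w$. The denominator in Equation~\eqref{eq:c00} is a product of
factors $2$ and $|1+\zeta^a|^2\neq0$, hence positive. By Lemma~\ref{lem:Q}, each $\zeta\neq-1$ in $Z_{-1}$ contributes to
Equation~\eqref{eq:Local} a pole of order $N_{-1,\zeta}-1$ with positive leading coefficient. (Note that $1\notin Z_{-1}$.)

For $\zeta=-1$ we have $N_{-1,\zeta}=D_1$, and the term of lowest degree in $F_{-1,-1}$ is a positive multiple of $x^2$. By Lemma~\ref{lem:Q}, this
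contributes a pole of order $D_1-3$ with positive leading coefficient if $D_1\geq4$, and no pole otherwise.

The order of the pole of $\Hilb_V(t)$ is thus the greatest of these orders. An element $\zeta\neq-1$ of $Z_{-1}$ has order $2g$ with $g\geq2$, and
$\bs w_{-1,\zeta}$ consists of the weights that are odd multiples of $g$. If $g$ is even, then $N_{-1,\zeta}\leq D_2$ by
Equation~\eqref{eq:Unimodal}, with equality for $g=2$. If $g$ is odd, then $N_{-1,\zeta}\leq D_1-2$, as the weights $\pm1$ are omitted.
\end{proof}

\subsection{Absence of Cancellation}

From now on $k\geq3$. We call $\zeta$ \emph{balanced} if $\bs w_{\omega,\zeta}$ is balanced.

\begin{proposition}
\label{prop:NoCancel}
If no $\zeta$ is balanced, then $\Hilb_V(t)$ has no pole at $\omega$. Otherwise, let $N$ be the maximum of $N_{\omega,\zeta}$ over the balanced
$\zeta$. Then the pole has order at most $N-1$. Its order is exactly $N-1$ if $\zeta^{\sigma_V}$ has order $k$ for every balanced $\zeta$ with
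$N_{\omega,\zeta}=N$.
\end{proposition}
\begin{proof}
The list $\bs w_{\omega,\zeta}$ has no zero entry. If $\zeta\in Z_\omega$ is not balanced, all entries are negative, and by
Lemma~\ref{lem:J}(ii) its contribution to Equation~\eqref{eq:Local} is holomorphic at $y=0$. This proves the first two statements. It also shows that
the coefficient of $y^{1-N}$ in $\Hilb_V(\omega e^{-y})$ is
\begin{equation}
\label{eq:Leading}
    \sum_{\zeta=e^{\ii\theta}}\frac{2\sin^2\theta\;J_0(\bs w_{\omega,\zeta})}{\prod_{w\in\bs w,\ \omega\zeta^w\neq1}(1-\omega\zeta^w)},
\end{equation}
the sum being over the balanced $\zeta$ with $N_{\omega,\zeta}=N$. As $\omega$ is a power of $\zeta$, we have $\zeta\neq\pm1$. Hence each numerator
is positive by Lemma~\ref{lem:J}(iii).

Suppose that $\zeta^{\sigma_V}$ has order $k$, so that $\zeta^a$ is a $k$th root of unity for every weight $a$. The zero weights contribute
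$(1-\omega)^{D-2C}$ to the denominator. The pairs of weights $\pm a$ are of three kinds.
\begin{enumerate}
\item If $\zeta^a=1$, the pair contributes $(1-\omega)^2$. This occurs exactly when $k$ divides $a/\sigma_V$, so the number $C'$ of such pairs does not
depend on $\zeta$.
\item If $\zeta^a=\omega^{\pm1}$, then exactly one of $\pm a$ belongs to $\bs w_{\omega,\zeta}$, and the other contributes $1-\omega^2$. There are $N$
such pairs.
\item In the remaining cases, the pair contributes
\[
    (1-\omega\zeta^a)(1-\omega\zeta^{-a})=2\omega\Big(\cos\frac{2\pi}k-\cos a\theta\Big).
\]
This is a \emph{positive} multiple of $\omega$, because every $k$th root of unity other than $1$ and $\omega^{\pm1}$ has smaller real part than $\omega$.
\end{enumerate}
Under the hypothesis, every denominator in Equation~\eqref{eq:Leading} is therefore a positive multiple of the same nonzero number
\[
    (1-\omega)^{D-2C+2C'}\,(1-\omega^2)^N\,\omega^{C-C'-N},
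\]
and the sum does not vanish.
\end{proof}

\subsection{Discussion of Cases}

We now verify the hypothesis of Proposition~\ref{prop:NoCancel}. Put $\bar\mu(v)=\mu(\sigma_Vv)$. Let $\zeta$ be balanced and let
$\xi=\zeta^{\sigma_V}$. As $\omega$ is a power of $\xi$, the order of $\xi$ is $gk$ for some $g\geq1$. The solutions $v$ of $\omega\xi^v=1$ form the
class of $gu$ modulo $gk$ for some $u$ prime to $k$. Thus
\[
    N_{\omega,\zeta}=N(g,u):=\sum_{v\equiv u\ (\mathrm{mod}\ k)}\bar\mu(gv).
\]
Call the pair $(g,u)$ balanced if this sum has a nonzero term with $v>0$ and one with $v<0$. Every $u$ prime to $k$ arises from some $\zeta$ with $g=1$, and
the balanced pairs $(1,u)$ correspond to the balanced lists in the definition of $\nu_k$.

\begin{lemma}
\label{lem:Compare}
Assume one of the following:
\begin{enumerate}[(i)]
\item all $d_j$ are even, or all $d_j$ are odd and $k$ is even;
\item $k$ is odd, and some odd $d_j$ is at least $k-2$.
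\end{enumerate}
If $(g,u)$ is balanced and $g\geq2$, then there is a balanced pair $(1,u')$ with $u'$ prime to $k$ and $N(1,u')>N(g,u)$.
\end{lemma}
\begin{proof}
(i) Changing the sign of $u$ if necessary, we may assume $0<u<k/2$. The absolute values of the integers $v\equiv u$ are, in increasing order,
\[
    v_0=u,\quad v_1=k-u,\quad v_2=k+u,\quad v_3=2k-u,\quad\ldots.
\]
They satisfy $2v_j>jk$, so $gv_j\geq jk+1$. If all $d_j$ are odd, then $jk+1$ is odd. In either case, Equation~\eqref{eq:Unimodal} gives
$\bar\mu(gv_j)\leq\bar\mu(jk+1)$. Hence
\[
    N(g,u)\leq\sum_{j\geq0}\bar\mu(jk+1)=N(1,1)-\sum_{j\geq1}\bar\mu(jk-1).
\]
Since $(g,u)$ is balanced, $\bar\mu(gv_j)>0$ for some $j\geq1$. Therefore $\bar\mu(1)\geq\bar\mu(k-1)\geq\bar\mu(jk+1)>0$. It follows that $(1,1)$ is
balanced and that $N(g,u)<N(1,1)$.

(ii) Here $\bar\mu=\mu$. If $g$ is even, then $\mu(gv)\leq\mu(2v)$ for all $v$. So $(1,2u)$ is balanced, and the class of $2u$ modulo $k$ contains at least
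$N(g,u)$ even weights. That class also contains an odd integer of absolute value at most $k-2$, which is a weight by hypothesis. Thus $N(1,2u)>N(g,u)$.

If $g$ is odd, then $\mu(gv)\leq\mu(v)$ for all $v$, so $(1,u)$ is balanced. It suffices to find one $v\equiv u$ for which this inequality is strict. Let $v$ be
a weight of greatest absolute value in the class of $u$; by symmetry, assume $v>0$. Then $v>k/2$, as the class contains weights of both signs. Put $v'=v+2k$ if
$v>k$, and $v'=v-2k$ if $v<k$. Then $v'$ has the same class and parity as $v$, and $v<|v'|<3v$. By maximality, $\mu(v')=0$. Hence $\mu(gv)=0<\mu(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:Poles}(ii)]
In the cases of Lemma~\ref{lem:Compare}, either no $\zeta$ is balanced and $\nu_k=0$, or the maximum $N$ in Proposition~\ref{prop:NoCancel} is attained only
with $g=1$ and equals $\nu_k+1$. The proposition then gives the result. It remains to treat the case where $k$ and all $d_j$ are odd. There
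$\Hilb_V(-t)=\Hilb_V(t)$, because $-1\in\SL_2$ acts on $V$ as $-1$. Moreover, $\nu_k=\nu_{2k}$, because all weights are odd. So we may replace $k$ by $2k$.
\end{proof}

\begin{remark}
\label{rem:Mixed}
For mixed parities, the order of the pole can differ both from $\nu_k$ and from the bound in Proposition~\ref{prop:NoCancel}. Let $k\in\{4,6\}$ and
$V=V_1\oplus V_{2k-2}$. Then $\nu_k=0$. The balanced $\zeta$ are the four primitive $2k$th roots of unity, with $\bs w_{\omega,\zeta}=\pm(2,2-2k)$, so the bound
is $1$. The four terms of Equation~\eqref{eq:Leading} differ only in the factor coming from the weights $\pm1$. Their sum is a nonzero multiple of
\[
    \frac1{\cos\frac{2\pi}k-\cos\frac\pi k}+\frac1{\cos\frac{2\pi}k+\cos\frac\pi k},
\]
which vanishes for $k=4$ but not for $k=6$. Thus the series of $V_1\oplus V_6$ has no pole at $\ii$, while that of $V_1\oplus V_{10}$ has a simple pole at
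$e^{\pi\ii/3}$. In particular, the cancellation that Theorem~\ref{thrm:Dixmier} rules out for a single binary form does occur for a pair of forms.
\end{remark}

\subsection{Dixmier's Conjecture}

\begin{proof}[Proof of Theorem~\ref{thrm:Dixmier}]
We show that the order of the pole of $\Hilb_{V_d}(t)$ at a primitive $k$th root of unity equals the order of the zero of $\Pi_d$. For $k=1$, both are $d-2$.
If $d$ is odd, both functions are even in $t$, so we need only consider even $k\geq4$. If $d$ is even and $k=2$, then Theorem~\ref{thrm:Poles}(i) gives the order
$2\lceil d/4\rceil-1$. This is $d/2$ for $d\equiv2\pmod4$ and $d/2-1$ for $d\equiv0\pmod4$, in agreement with $\Pi_d$.

In the remaining cases, the order of the pole is $\nu_k$. Put $h=k/2$ if $d$ is odd and $h=k$ if $d$ is even, and write $d=qh+c$ with $0\leq c<h$. The numbers
$(d-2j)/\sigma_V$ with $0\leq j\leq d$ are distributed among the classes modulo $k$ according to $j$ modulo $h$. The classes of
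\begin{equation}
\label{eq:Long}
    v=(qh+c')/\sigma_V,\qquad c'\in\{-c,-c+2,\ldots,c\},
\end{equation}
contain $q+1$ of them, and every other class prime to $k$ contains $q$. A class prime to $k$ that contains at least two of them is balanced. Indeed, if $0<u<k$
and $u+k$ is one of these numbers, then so is $u-k$, and similarly with the signs reversed. Since the class of $1$ is not empty, we conclude that $\nu_k=q$ if
some $v$ in Equation~\eqref{eq:Long} is prime to $k$, and $\nu_k=q-1$ otherwise.

Suppose that $d$ is odd. Then $v$ is odd, and it is prime to $k=2h$ exactly when $c'$ is prime to $h$. If $c=0$, this is impossible as $h\geq2$. If $c$ is odd,
take $c'=1$. If $c>0$ is even, then $h$ is odd, and we take $c'=2$. Hence $\nu_k=\lfloor(d-1)/h\rfloor$, which is the number of $j\in\{2,\ldots,d-1\}$ such that
$k$ divides $2j$.

Suppose that $d$ is even, so that $2v=qk+c'$. The choice $c'=0$ never gives $v$ prime to $k$, as $k\geq3$. If $c$ is odd, then $c'=1$ does. If $c>0$ is even,
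then $c'=2$ does, unless $k$ is even and $qk/2$ is odd. In that case $c'=4$ does if $c\geq4$. If instead $c=2$, then $c'=\pm2$ gives even $v$, so no choice does.
This last situation occurs exactly when $4$ divides $d$ and $k$ is an even divisor of $d-2$. Equivalently, $4$ divides $d$ and $\omega$ is a root of
$1+t^{(d-2)/2}$. Hence $\nu_k=\lfloor(d-1)/k\rfloor-1$ in this situation, and $\nu_k=\lfloor(d-1)/k\rfloor$ otherwise. In both cases, this is the order of the zero
of $\Pi_d$.
\end{proof}


\appendix

\section{Formerly Exceptional Cases}
\label{ap:Exceptions}

The representations $V_3$ and $V_4$ are exceptions to the formula for $\gamma_0$ in \cite{CHHS}, and $V_5$, $V_6$, and $V_8$ are exceptions to the formula for
$\gamma_2$. Table~\ref{tab:Exceptions} lists the contributions to the first $\beta_p$ in which roots of unity other than $\pm1$ take part. Those contributions are
given by Equation~\eqref{eq:First}.

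\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$V$ & $p$ & $\zeta=\pm1$ & order $3$ or $6$ & order $4$ & order $5$ & $\beta_p$\\ \hline\hline
$V_3$ & $1$ & $\frac1{12}$ & $\frac16$ & $0$ & $0$ & $\frac14$\\ \hline
$V_4$ & $1$ & $\frac1{24}$ & $0$ & $\frac18$ & $0$ & $\frac16$\\ \hline
$V_5$ & $2$ & $\frac{31}{3840}$ & $\frac1{18}$ & $0$ & $\frac1{10}$ & $\frac{377}{2304}$\\ \hline
$V_6$ & $2$ & $\frac{13}{2880}$ & $\frac1{18}$ & $\frac1{32}$ & $0$ & $\frac{263}{2880}$\\ \hline
$V_8$ & $2$ & $\frac{29}{60480}$ & $0$ & $\frac1{96}$ & $0$ & $\frac{659}{60480}$\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{Contributions to $\beta_p$, sorted by the order of $\zeta$.}
\label{tab:Exceptions}
\end{table}

For $V_5$, $V_6$, and $V_8$ we have $\beta_1=1/192$, $1/240$, and $1/1008$. Hence $\gamma_2=\frac74\beta_1+\beta_2$ equals $199/1152$, $71/720$, and $191/15120$,
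respectively. These values, as well as $\gamma_0=1/4$ for $V_3$ and $\gamma_0=1/6$ for $V_4$, agree with those obtained from the classical Hilbert series in
\cite[Appendix A]{CHHS}.


\end{document}
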